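\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unital Dilations: From Kernels to Continuity]{Unital Dilations of Completely
Positive Semigroups: From Kernels to Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L57}
\keywords{Dilation, completely positive semigroup, positive kernel, E$_0$-semigroup}

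\begin{abstract}
To dilate a completely positive semigroup is to realize it as the conditioned evolution of
a semigroup of endomorphisms. The familiar dilations embed the original algebra as a
corner, and so do not preserve its unit. Gaebler, developing a free product construction
of Sauvageot, proved that every CP$_0$-semigroup on a separable W$^*$-algebra nevertheless
has a unital strong dilation to an E$_0$-semigroup on a separable W$^*$-algebra.

We give a short proof from first principles. The endomorphisms are read off from an
explicit semigroup acting on positive kernels, their continuity follows from a two-step
induction, and a single tensor product makes the embedding unital. No free products,
moment polynomials, product systems, or earlier dilation theorems are used. The result is
Theorem \ref{thmmain}, which also covers nonseparable algebras.
\end{abstract}

\maketitle

\section*{Preface: Conventions and Standard Facts}

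A W$^*$-algebra (always nonzero) is \textbf{separable} if its predual is separable, or
equivalently if it can be realized as a von Neumann algebra on a separable Hilbert space;
it then has a countable ultraweakly dense subset. A linear map is \textbf{normal} if it is
ultraweakly continuous. For positive maps this is the same as preserving suprema of
bounded increasing nets. Inner products are linear in the second variable, $\one$ is the
unit of an algebra, and $|X|^2 = X^*X$. Thus $X_t \to 0$ strongly iff $|X_t|^2 \to 0$
weakly, and on bounded sets the weak and ultraweak topologies agree.

We also use the double commutant theorem and the elementary properties of the von Neumann
tensor product: normal $*$-homomorphisms can be tensored, a normal state $\omega$ gives a
normal unital completely positive slice map $\id \otimes \omega$, and product functionals
separate points and satisfy $\|f \otimes g\| = \|f\|\,\|g\|$. All of this is in
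\cite{Takesaki}.

\section{Introduction to the Dilation Problem}

\subsection{Semigroups and Dilations}
Our terminology is that of \cite{Gaebler}.

\begin{definition}
A \textbf{CP$_0$-semigroup} on a W$^*$-algebra $\AAA$ is a family $\{\phi_t\}_{t \geq 0}$
of normal unital completely positive maps on $\AAA$, with $\phi_0 = \id$ and
$\phi_s \circ \phi_t = \phi_{s+t}$, which is \textbf{point-weakly continuous}: each orbit
$t \mapsto \phi_t(a)$ is ultraweakly continuous on $[0,\infty)$. It is an
\textbf{E$_0$-semigroup} if the $\phi_t$ are $*$-endomorphisms.
\end{definition}

\begin{definition}
A \textbf{strong E$_0$-dilation} of $\{\phi_t\}$ is a tuple $(\Aa, i, \E, \{\sigma_t\})$
consisting of a W$^*$-algebra $\Aa$, a normal injective $*$-homomorphism
$i: \AAA \to \Aa$, a normal unital completely positive map $\E: \Aa \to \AAA$, and an
E$_0$-semigroup $\{\sigma_t\}$ on $\Aa$, such that
\[
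\E \circ i = \id, \qquad \E \circ \sigma_t = \phi_t \circ \E \quad (t \geq 0).
\]
The dilation is \textbf{unital} if $i(\one) = \one$.
\end{definition}

Our goal is to construct a unital strong E$_0$-dilation of any CP$_0$-semigroup, with
$\Aa$ separable whenever $\AAA$ is.

\subsection{Continuity and the Predual}
We shall test continuity by the following form of the classical fact that weakly
continuous semigroups are strongly continuous \cite{EngelNagel}. The usual proof is
included for completeness.

\begin{lemma} \label{lempredual}
Let $\{\alpha_t\}_{t \geq 0}$ be a semigroup of normal contractions on a W$^*$-algebra
$\MM$, with $\alpha_0 = \id$, and let
\[
D(\alpha) = \{f \in \MM_* \mid \|f \circ \alpha_t - f\| \to 0 \text{ as } t \to 0^+\}.
\]
The following are equivalent: {\rm (a)} $\{\alpha_t\}$ is point-weakly continuous;
{\rm (b)} $D(\alpha)$ separates the points of $\MM$; {\rm (c)} $D(\alpha) = \MM_*$.
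\end{lemma}

\begin{proof}
Assume (a) and let $f \in \MM_*$. The weakly continuous function
$s \mapsto f \circ \alpha_s$ takes values in the closed span of its values at rational
times, so it is locally Bochner integrable by Pettis's measurability theorem. The
averages $f_\epsilon = \epsilon^{-1} \int_0^\epsilon f \circ \alpha_s \, ds$ satisfy
$\|f_\epsilon \circ \alpha_t - f_\epsilon\| \leq 2t\|f\|/\epsilon$ and tend pointwise to
$f$ as $\epsilon \to 0^+$, which gives (b). As $D(\alpha)$ is a closed subspace, (b)
implies (c) by Hahn--Banach. Finally, (c) implies (a) because
$\|f \circ \alpha_t - f \circ \alpha_s\| \leq \|f \circ \alpha_{t-s} - f\|$ for
$s \leq t$.
\end{proof}

\subsection{Survey of Earlier Results}
Dilations in which $\AAA$ sits as a corner go back to Bhat and Parthasarathy
\cite{BhatParthasarathy}, who adapted Kolmogorov's construction of a Markov process; see
\cite{AFL} for the earlier use of correlation kernels. The existence of a corner dilation
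to an E$_0$-semigroup, known as Bhat's theorem, was proved for $B(H)$ in \cite{Bhat} and
\cite{SeLegue}. It was proved for von Neumann algebras by means of product systems in
\cite{BhatSkeide}, \cite{MuhlySolel} and \cite{Sawada}, and by means of moment
polynomials in \cite{Arveson}. Markiewicz and Shalit \cite{MarkiewiczShalit} observed that
the proofs then available relied on the point-strong continuity of $\{\phi_t\}$, and
supplied the missing proof of that property.

Unital dilations have had a separate history. Sauvageot \cite{Sauvageot} constructed them
for C$^*$-algebras, without continuity, by iterating a variant of the free product.
Gaebler \cite{Gaebler} obtained the continuous W$^*$-theorem by computing the joint
moments of that construction, extending its endomorphisms normally, deducing continuity
at positive times from measurability, and passing to a quotient to secure continuity at
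time zero. His is the only proof of the theorem that we know of. Shalit and Skeide
\cite[Section 1]{ShalitSkeide} record, as an empirical matter, that corner dilations can
frequently be promoted to unital ones.

We show in Proposition \ref{propunital} that a unital dilation can always be obtained
from a corner dilation, in a few lines. We have not seen this observation elsewhere. To
combine it with a citation of Bhat's theorem would leave most of the work out of sight, so
Sections \ref{seckernels}--\ref{seccontinuity} construct the corner dilation in full.

The objects in those sections are not new. The kernel $k$ is that of
\cite{BhatParthasarathy}, indexed by finitely supported functions as in
\cite{AccardiMohari}, and the algebra $\BB$ is a concrete form of the algebra of module
operators in \cite{BhatSkeide}. The reduction of continuity to the convergence of delayed
vectors is also found in the product system approach (see \cite[Section 3]{Sawada}). The
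simplification comes from letting time act on \emph{all} kernels. The semigroup law,
normality, and the dilation identity can then be read from one formula, with no inductive
limit, module tensor product, or extension theorem, and the continuity argument does not
need the theorem of \cite{MarkiewiczShalit}.

\section{Words and Kernels} \label{seckernels}

From now on we fix a von Neumann algebra $\AAA \subset B(H)$, with $H$ separable if $\AAA$
is, and a CP$_0$-semigroup $\{\phi_t\}$ on $\AAA$.

The commutative case suggests how to proceed. Given a Markov process $\{X_t\}$, one
studies products $f_0(X_{t_0}) \cdots f_n(X_{t_n})$. The conditional expectation of such a
product given $X_0$ can be found by conditioning the factors from time $t$ onward on
$X_t$, and then working backward to time $0$. Words will play the part of these products,
and $\Theta_t$ the part of the backward passage.

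\subsection{Words}

\begin{definition}
A \textbf{word} is a function $w: [0,\infty) \to \AAA$ equal to $\one$ at all but finitely
many times. We write $\WW$ for the set of words and $e$ for the constant word $\one$. For
$w \in \WW$, $a \in \AAA$, and $t \geq 0$:
\begin{itemize}
\item $wa$ is the word obtained from $w$ by replacing $w(0)$ with $w(0)a$;
\item the \textbf{advance} $\lambda_t w$ is the word $s \mapsto w(s+t)$;
\item the \textbf{delay} $\tau_t w$ is the word which equals $\one$ on $[0,t)$ and
satisfies $\lambda_t \tau_t w = w$.
\end{itemize}
\end{definition}

Every word is built from $e$ by finitely many of the operations $w \mapsto wa$ and
$w \mapsto \tau_t w$. Indeed, either $w = e\,w(0)$, or there is a first $t > 0$ with
$w(t) \neq \one$; in the latter case $w = (\tau_t \lambda_t w)\,w(0)$, and $\lambda_t w$
differs from $\one$ at fewer positive times than $w$ does. We call the resulting method of
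proof \textbf{induction on words}.

\subsection{The Semigroup on Kernels}
Given words $v,w$ and $t > 0$, choose $0 = t_0 < \dots < t_n = t$ including all the times
in $[0,t)$ at which $v$ or $w$ differs from $\one$. With $M_r(a) = v(r)^* a\, w(r)$, define
a normal linear map on $\AAA$ by
\[
\Phi_t^{v,w} = M_{t_0} \circ \phi_{t_1 - t_0} \circ M_{t_1} \circ \phi_{t_2-t_1} \circ
\cdots \circ M_{t_{n-1}} \circ \phi_{t_n - t_{n-1}},
\]
and let $\Phi_0^{v,w} = \id$. At a superfluous partition point $r$ we have $M_r = \id$, so
by the semigroup law the choice of partition is immaterial. The map $\Phi_t^{v,w}$ depends
only on the restrictions of $v$ and $w$ to $[0,t)$, and it equals $\phi_t$ if both are
$\one$ there. Taking $s$ as a partition point shows that
\begin{equation} \label{eqncocycle}
\Phi_{s+t}^{v,w} = \Phi_s^{v,w} \circ \Phi_t^{\lambda_s v, \lambda_s w}.
\end{equation}

\begin{definition}
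A \textbf{kernel} is a function $c: \WW \times \WW \to \AAA$. It is \textbf{positive},
written $c \geq 0$, if the matrix $[c(w_i,w_j)]$ is positive for every finite list of
words $w_1, \dots, w_m$. For $t \geq 0$ we define the kernel $\Theta_t c$ by
\[
(\Theta_t c)(v,w) = \Phi_t^{v,w}\big(c(\lambda_t v, \lambda_t w)\big).
\]
\end{definition}

\begin{proposition} \label{propTheta}
The $\Theta_t$ form a semigroup of linear maps which preserve positivity, and
\begin{equation} \label{eqndelay}
(\Theta_t c)(\tau_t v, \tau_t w) = \phi_t\big(c(v,w)\big).
\end{equation}
\end{proposition}

\begin{proof}
Linearity and (\ref{eqndelay}) are immediate, and the semigroup law is
(\ref{eqncocycle}). Given $w_1, \dots, w_m$, use one partition for all of them. Then
$[(\Theta_t c)(w_i,w_j)]$ arises from $[c(\lambda_t w_i, \lambda_t w_j)]$ by alternately
applying some $\phi_s$ to each entry and applying a map $X \mapsto Y^* X Y$ with
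$Y = \mathrm{diag}(w_1(r), \dots, w_m(r))$. Both operations preserve positivity.
\end{proof}

\subsection{The Invariant Kernel}

\begin{proposition} \label{propk}
There is a positive kernel $k$ with $\Theta_t k = k$ for all $t$, $k(e,e) = \one$, and
$k(va,wb) = a^* k(v,w) b$ for all $v, w \in \WW$ and $a,b \in \AAA$.
\end{proposition}

\begin{proof}
Let $k(v,w) = \Phi_T^{v,w}(\one)$, where $T > 0$ is so large that
$\lambda_T v = \lambda_T w = e$. This is independent of $T$ by (\ref{eqncocycle}) and the
unitality of $\phi_t$. On any finite set of words, $k$ agrees for large $T$ with the image
under $\Theta_T$ of the constant kernel $\one$, so $k \geq 0$. Invariance follows from
(\ref{eqncocycle}), and the last two assertions from the formula for $\Phi_T^{v,w}$.
\end{proof}

A positive kernel $c$ defines a positive semidefinite form
$\sum_{v,w} \la \xi(v), c(v,w) \eta(w) \ra$ on the finitely supported functions
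$\xi, \eta: \WW \to H$. Let $K$ be the Hilbert space obtained from the form of $k$ by
dividing out null vectors and completing, and let $V_w: H \to K$ send $h$ to the class of
the function supported at $w$ with value $h$. The ranges of the $V_w$ are total in $K$,
and
\begin{equation} \label{eqnV}
V_v^* V_w = k(v,w), \qquad V_{wa} = V_w a, \qquad
V_{\tau_t v}^* V_{\tau_t w} = \phi_t(V_v^* V_w).
\end{equation}
Here the second identity comes from expanding $|V_{wa} - V_w a|^2$, and the third from
(\ref{eqndelay}) and the invariance of $k$. We write $V$ for the isometry $V_e$.

\section{The Algebraic Dilation} \label{secalgebraic}

An operator $x \in B(K)$ is determined by the function $c_x(v,w) = V_v^* x V_w$. We take
as our algebra the operators for which this function is a kernel, and let $\Theta_t$ act
on them.

\subsection{The Algebra}

\begin{proposition} \label{propB}
The set $\BB = \{x \in B(K) \mid c_x(v,w) \in \AAA \text{ for all } v,w \in \WW\}$ is a
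von Neumann algebra, in which the span $\BB_0$ of the operators $V_v V_w^*$ is ultraweakly
dense.
\end{proposition}

\begin{proof}
The subspace $\BB$ is weakly closed and contains $\one$ and $\BB_0$. For $x \in \BB$,
\[
(V_u V_v^*)\, x\, (V_w V_z^*) = V_{u\, c_x(v,w)} V_z^*,
\]
so $\BB_0 \BB \BB_0 \subset \BB_0$. In particular $\BB_0$ is a $*$-algebra, and it is
nondegenerate since $(V_w V^*) V = V_w$. Its ultraweak closure $\overline{\BB}_0$ is
therefore a von Neumann algebra containing $\one$. By separate continuity of
multiplication,
$\BB \subset \overline{\BB}_0 \BB \overline{\BB}_0 \subset \overline{\BB}_0 \subset \BB$.
\end{proof}

Define $j: \AAA \to \BB$ and $E: \BB \to \AAA$ by
\[
j(a) = V a V^* = V_{ea} V^*, \qquad E(x) = V^* x V = c_x(e,e).
\]
Then $j$ is a normal $*$-homomorphism, $E$ is normal, unital, and completely positive, and
$E \circ j = \id$.

\subsection{The Endomorphisms}

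\begin{proposition} \label{proptheta}
There is a semigroup $\{\theta_t\}$ of normal unital positive maps on $\BB$ such that
$c_{\theta_t(x)} = \Theta_t c_x$. It satisfies $E \circ \theta_t = \phi_t \circ E$.
\end{proposition}

\begin{proof}
If $x \in \BB$ and $0 \leq x \leq \one$, then $0 \leq c_x \leq k$, whence
$0 \leq \Theta_t c_x \leq \Theta_t k = k$. The form of $\Theta_t c_x$ is thus positive and
dominated by the inner product of $K$, so it is represented by a positive operator
$\theta_t(x)$. This operator lies in $\BB$ because $\Theta_t c_x$ is $\AAA$-valued. Such
elements $x$ span $\BB$, and operators are determined by their kernels, so we obtain
positive linear maps $\theta_t$. They form a semigroup because the $\Theta_t$ do, and they
are unital because $c_\one = k$.

If $x_\nu \uparrow x$, then $\Theta_t c_{x_\nu} \to \Theta_t c_x$ ultraweakly in each
entry, since $\Phi_t^{v,w}$ is normal. Hence $\sup_\nu \theta_t(x_\nu)$ has the same
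kernel as $\theta_t(x)$, and $\theta_t$ is normal. The last assertion is (\ref{eqndelay})
with $v = w = e$.
\end{proof}

Multiplicativity comes from the fact that $\theta_t(x)$ applies $x$ to the part of a word
from time $t$ onward and leaves the earlier part alone.

\begin{lemma} \label{lemsplice}
Suppose $x \in \BB$ and $x V_{\lambda_t w} = V_u$ for words $w$ and $u$. Let $w'$ be the
word which agrees with $w$ on $[0,t)$ and satisfies $\lambda_t w' = u$. Then
\[
\theta_t(x) V_w = V_{w'} \qquad \text{and} \qquad
\theta_t(yx) V_w = \theta_t(y) \theta_t(x) V_w \quad (y \in \BB).
\]
\end{lemma}

\begin{proof}
For each word $v$ we have $\Phi_t^{v,w} = \Phi_t^{v,w'}$, so that
\[
V_v^* \theta_t(yx) V_w = \Phi_t^{v,w}\big(V_{\lambda_t v}^*\, y x\, V_{\lambda_t w}\big)
= \Phi_t^{v,w'}\big(V_{\lambda_t v}^*\, y\, V_{\lambda_t w'}\big)
= V_v^* \theta_t(y) V_{w'}.
\]
Thus $\theta_t(yx) V_w = \theta_t(y) V_{w'}$. Taking $y = \one$ gives the first assertion,
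and substituting it back gives the second.
\end{proof}

\begin{proposition} \label{propendo}
Each $\theta_t$ is a $*$-endomorphism.
\end{proposition}

\begin{proof}
If $x = V_v V_z^*$, then Lemma \ref{lemsplice} applies to every word $w$, with
$u = v\, k(z, \lambda_t w)$. Hence $\theta_t(yx) = \theta_t(y)\theta_t(x)$ for all
$y \in \BB$ and $x \in \BB_0$, and by normality for all $x \in \BB$. Being positive,
$\theta_t$ preserves adjoints.
\end{proof}

\section{Continuity and Separability} \label{seccontinuity}

By (\ref{eqndelay}), the matrix coefficients of $\theta_t(x)$ at delayed words are given
directly by $\phi_t$. To prove continuity, then, we need only know that a short delay has
little effect.

\subsection{Continuity}

\begin{lemma} \label{lemdelay}
For every word $w$, $V_{\tau_t w} \to V_w$ strongly as $t \to 0^+$.
\end{lemma}

\begin{proof}
We use induction on words, noting that $\|V_{\tau_t w}\| \leq \|V_w\|$ by (\ref{eqnV}).
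The claim is trivial for $e$. Suppose it holds for $w$. Since
$\tau_t \tau_s = \tau_s \tau_t$, (\ref{eqnV}) gives
\[
|V_{\tau_t \tau_s w} - V_{\tau_s w}|^2 = \phi_s\big(|V_{\tau_t w} - V_w|^2\big),
\]
which tends weakly to $0$ because $\phi_s$ is normal. So the claim holds for $\tau_s w$.
Next let $a \in \AAA$ and $b = k(w,w)$. Again by (\ref{eqnV}),
\[
|V_{\tau_t(wa)} - V_{\tau_t w}\, a|^2
= \phi_t(a^* b a) - \phi_t(a^* b)\, a - a^* \phi_t(b a) + a^* \phi_t(b)\, a,
\]
which tends weakly to $0$ because each of the four products tends weakly to $a^* b a$.
Since $V_{\tau_t w}\, a \to V_w a = V_{wa}$ strongly, the claim holds for $wa$.
\end{proof}

\begin{theorem} \label{thmcorner}
$(\BB, j, E, \{\theta_t\})$ is a strong E$_0$-dilation of $\{\phi_t\}$.
\end{theorem}

\begin{proof}
Only continuity remains. Fix $v,w \in \WW$ and $h, h' \in H$, and define normal
functionals on $\AAA$ and $\BB$ by
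\[
g(a) = \la h, a h' \ra, \qquad f(x) = \la V_v h, x V_w h' \ra, \qquad
f_t(x) = \la V_{\tau_t v} h, x V_{\tau_t w} h' \ra.
\]
Then $f(x) = g(V_v^* x V_w)$, while $f_t(\theta_t(x)) = g(\phi_t(V_v^* x V_w))$ by
(\ref{eqndelay}). As $\theta_t$ is contractive,
\[
\|f \circ \theta_t - f\| \leq \|f - f_t\| + \|g \circ \phi_t - g\| \, \|V_v\| \, \|V_w\|.
\]
As $t \to 0^+$, the first term on the right tends to $0$ by Lemma \ref{lemdelay}, and the
second by Lemma \ref{lempredual} applied to $\{\phi_t\}$. Thus $f \in D(\theta)$. These
functionals separate the points of $\BB$, so Lemma \ref{lempredual} shows that
$\{\theta_t\}$ is point-weakly continuous.
\end{proof}

\subsection{Separability}

\begin{proposition} \label{propseparable}
If $\AAA$ is separable, then so is $K$, and hence so is $\BB$.
\end{proposition}

\begin{proof}
Let $\NN$ be the von Neumann algebra generated by $\one$ and all the $\theta_t(j(a))$; it
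is invariant under each $\theta_t$. If $V_w = yV$ with $y \in \NN$, then
$V_{wa} = y j(a) V$, and $V_{\tau_t w} = \theta_t(y) V$ by Lemma \ref{lemsplice} (applied
to $y V_{\lambda_t e} = V_w$). By induction on words, $\NN V H$ is total in $K$.

By normality and Theorem \ref{thmcorner}, $\NN$ is already generated by $\one$ and the
$\theta_t(j(a))$ with $t$ rational and $a$ in a countable ultraweakly dense subset of
$\AAA$. The monomials in these generators and their adjoints span a strongly dense
subspace of $\NN$. Applying them to a countable dense subset of $VH$ yields a countable
total subset of $K$.
\end{proof}

\section{Unital W$^*$-Dilations} \label{secunital}

The embedding $j$ misses the unit by the projection $\one - j(\one)$, which $E$
annihilates. We may therefore place a second copy of $\AAA$ under that projection without
affecting the dilation identities. A tensor factor on which time acts trivially makes room
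for it.

\begin{proposition} \label{propunital}
Let $(\BB, j, E, \{\theta_t\})$ be any strong E$_0$-dilation of $\{\phi_t\}$, let
$p = j(\one)$, and let $\omega$ be a normal state on $\AAA$. Then
\begin{align*}
\Aa &= \BB \mathbin{\overline{\otimes}} \AAA, &
i(a) &= j(a) \otimes \one + (\one - p) \otimes a, \\
\sigma_t &= \theta_t \otimes \id, &
\E &= E \circ (\id \otimes \omega)
\end{align*}
define a unital strong E$_0$-dilation of $\{\phi_t\}$.
\end{proposition}

\begin{proof}
The two summands of $i$ are normal $*$-homomorphisms whose units $p \otimes \one$ and
$(\one - p) \otimes \one$ are complementary projections. So $i$ is a normal unital
$*$-homomorphism. The map $\E$ is normal, unital, and completely positive. Since
$E(p) = \one = E(\one)$,
\[
\E(i(a)) = E(j(a)) + \omega(a) E(\one - p) = a,
\]
and in particular $i$ is injective.

The $\sigma_t$ form a semigroup of normal unital $*$-endomorphisms. On simple tensors
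\[
\E(\sigma_t(x \otimes a)) = \omega(a) E(\theta_t(x)) = \omega(a) \phi_t(E(x))
= \phi_t(\E(x \otimes a)),
\]
so $\E \circ \sigma_t = \phi_t \circ \E$ by normality. Finally, for $f \in \BB_*$ and
$g \in \AAA_*$,
\[
\|(f \otimes g) \circ \sigma_t - f \otimes g\| = \|f \circ \theta_t - f\| \, \|g\| \to 0
\qquad (t \to 0^+)
\]
by Lemma \ref{lempredual}. Product functionals separate points, so the same lemma shows
that $\{\sigma_t\}$ is point-weakly continuous.
\end{proof}

We have arrived at Gaebler's theorem, with separability needed only for its own
conclusion.

\begin{theorem} \label{thmmain}
Every CP$_0$-semigroup on a W$^*$-algebra $\AAA$ has a unital strong dilation to an
E$_0$-semigroup on a W$^*$-algebra $\Aa$, with normal embedding and normal retraction
$\E$. If $\AAA$ is separable, then $\Aa$ can be chosen separable.
\end{theorem}

\begin{proof}
Apply Proposition \ref{propunital} to the dilation of Theorem \ref{thmcorner}. The algebra
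$\Aa$ acts on $K \otimes H$, which for separable $\AAA$ is separable by Proposition
\ref{propseparable}.
\end{proof}

\begin{remark}
The dilation algebra in \cite{Gaebler} is generated by the translates of the embedded copy
of $\AAA$. To arrange this here, restrict $\sigma_t$ and $\E$ to the von Neumann algebra
generated by $\bigcup_{t \geq 0} \sigma_t(i(\AAA))$; every assertion of Theorem
\ref{thmmain} survives. We do not claim that the resulting dilation is isomorphic to the
one built from Sauvageot's product.
\end{remark}

\end{document}
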